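# The homology of finite quandles: transcendence, undecidability, and the even dihedral quandles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *rack* is a set $X$ with an operation $x^y$ for which every map $x\mapsto x^y$ is an automorphism. It is a *quandle* if $x^x=x$. Jackson [J] introduced modules over racks and quandles as a foundation for their homology theories. The basic problem in that subject is to compute the rack homology $H^R_*(X)$ and the quandle homology $H^Q_*(X)$ of a finite quandle. For a prime $p$, put
$$P_X(t)=\sum_n \dim H_n^R(X;\mathbb F_p)\,t^n .$$

**Previous results.**

- The ranks are known, and only primes dividing $|\mathrm{Inn}\,X|$ occur in the torsion [LN, EG]. For connected quandles, $|\mathrm{Inn}\,X|$ annihilates the torsion [SF].
- Complete calculations exist for a few families. These include Alexander quandles of prime order [Cl, N1] and permutation racks [LS]. Recently Nosaka [N2] added the tetrahedral quandle and the connected regular cyclic Alexander quandles, among them the dihedral quandles of odd order. In all these cases $P_X$ is rational.
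- Nosaka [N2] also described the rack space of a connected quandle as a homotopy fibre. At primes not dividing the order of a point stabiliser in $G=\mathrm{Inn}\,X$, he reduced its homology to that of $\Omega BG^\wedge_p$.
- Let $R_{2k}=\mathbb Z/2k$ with $x^y=2y-x$. Niebrzydowski and Przytycki [NP, Conjecture 14] conjectured that $k$ annihilates the torsion in its homology, except for $k=2^j$ with $j>1$, where the exponent should be $2k$. They proved the bound $k^{n-2}$ in degree $n$ for odd $k$.

Our main theorem shows that the rationality seen so far is not a general phenomenon, and that the general problem has no algorithmic solution.

**Theorem A.**

1. *There are a prime $p$ and a finite quandle $X$ such that $P_X$ is meromorphic in the unit disc and has the unit circle as a natural boundary. Thus $P_X$ is transcendental, and its coefficients satisfy no linear recurrence, even with polynomial coefficients.*
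2. *Given a prime $p$ and multiplication tables of finite quandles, each of the following questions is undecidable:*
   - *(a) Is $P_X$ rational?*
   - *(b) Is $P_X$ equal to a given rational function?*
   - *(c) Is $H^R_n(X;\mathbb F_p)\cong H^R_n(X';\mathbb F_p)$ for all $n$?*

*The same statements hold for quandle homology. Statements 1, 2(a) and 2(b) also hold for the Poincaré series $P_G$ of $H_*(\Omega BG_p^\wedge;\mathbb F_p)$, with $G$ a finite metabelian group.*

The quandles constructed are not connected, and $p$ is part of the input. We do not settle the connected case.

In the positive direction, we complete the calculation for dihedral quandles. Put $D=(1-2t)(1+t^2)$ and define
$$\sum a_nt^n=\frac{2t^3}{(1-t)(1-t^2)},\qquad \sum b_nt^n=\frac{4t^4(1-t+t^2)}{(1-t)(1-t^2)D},\qquad \sum c_nt^n=\frac{2t^2}{(1+t)D}.$$

**Theorem B.** *Let $k'=2k$ if $4\mid k$, and $k'=k$ otherwise. For all $k,n\ge1$,*
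$$H_n^Q(R_{2k};\mathbb Z)\cong\mathbb Z^2\oplus(\mathbb Z/k')^{a_n}\oplus(\mathbb Z/k)^{b_n}\oplus(\mathbb Z/\gcd(2,k))^{c_n}.$$
*The torsion of $H^Q_*(R_{2k})$ and that of $H^R_*(R_{2k})$ both have exponent exactly $k'$.*

So the Niebrzydowski–Przytycki conjecture is true when $4\nmid k$ or $k$ is a power of $2$, and false for every other $k$.

The formula reproduces the machine computation $H_4^Q(R_8)=\mathbb Z^2\oplus(\mathbb Z/8)^2\oplus(\mathbb Z/4)^4\oplus(\mathbb Z/2)^4$ of [NP]. In $H_3^Q(R_8)$ and $H_3^Q(R_{16})$ it gives a summand $(\mathbb Z/2)^2$ that is absent from the values printed there.

Theorem A rests on a general formula. An *augmented rack* is a right $G$-set $X$ with a map $\varepsilon:X\to G$ satisfying $\varepsilon(xg)=g^{-1}\varepsilon(x)g$. Its operation is $x^y=x\varepsilon(y)$. Let $BX$ be the rack space [FRS], whose homology is $H^R_*(X)$.

**Theorem C.** *Let $X$ and $G$ be finite. Suppose that $\varepsilon(X)$ generates $G$ and consists of elements of order prime to $p$. Let $H_i$ be the stabilisers of orbit representatives, and put $F=\bigsqcup_i\mathrm{hofib}(BH_i\to BG^\wedge_p)$. Then there is a mod $p$ homology equivalence $BX\to\Omega\Sigma^2F_+$. In particular*
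$$P_X=\frac1{1-tP_F},$$
*where $P_F$ is the mod $p$ Poincaré series of $F$.*

This extends Nosaka's reduction to disconnected racks and to stabilisers of any order. For example, it covers every finite involutory quandle at every odd prime.

We pass between the two homology theories by the following result of [LN] and [PP], in which $j\geq1$:
$$H_n^R\cong H_n^Q\oplus\bigoplus_{i+j=n-1}H_i^R\otimes H_j^Q\oplus\bigoplus_{i+j=n-2}\mathrm{Tor}(H_i^R,H_j^Q).\tag{1}$$
It follows that the two theories have the same torsion exponent, and that the mod $p$ quandle series is $(1+t)P_X/(1+tP_X)$.

The proof of Theorem A borrows ideas from the theory of irrational Poincaré series of local rings. It uses products of two free algebras as in Anick and Löfwall–Roos [An, LR], and extension by the dual module as in Bøgvad [Bø]. The main new step is to realise such algebras using finite groups (Sections 3 and 4).

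## 2. The rack space

For a $G$-set $S$, let $B(S)$ be the space with one $n$-cube for each tuple $(s;x_1,\dots,x_n)\in S\times X^n$. In direction $i$, one face deletes $x_i$. The other deletes $x_i$ and applies $\varepsilon(x_i)$ to all earlier entries. Then $BX=B(\mathrm{pt})$, and $B(S)\to BX$ is a covering with fibre $S$.

Let $X_G\simeq\bigsqcup BH_i$ be the classifying space of the action groupoid. The elements $\varepsilon(x)$ form a natural automorphism of the functor from this groupoid to $G$. They therefore define a map $X_G\times S^1\to BG$. Use it to form
$$Y=BG\cup(X_G\times D^2).$$

**Proposition 2.1.** *For every augmented rack, $BX\simeq\mathrm{hofib}(BG\to Y)$.*

For connected quandles this is due to Nosaka [N2].

*Proof.* Define $\varphi:B(X)\times S^1\to BX$ by mapping $(x;x_1,\dots,x_n)\times[0,1]$ onto the cube $(x,x_1,\dots,x_n)$. Labelling edges by $\varepsilon$ gives maps $BX\to BG$ and $B(X)\to X_G$. These form a map of diagrams
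$$\big(BX\leftarrow B(X)\times S^1\to B(X)\big)\longrightarrow\big(BG\leftarrow X_G\times S^1\to X_G\big).$$
Indeed, commutativity can be checked on fundamental groupoids, and the loop $\{x\}\times S^1$ maps to $\varepsilon(x)$ both ways.

The right square is a homotopy pullback. So is the left square, because $S^1$ is connected and $B(X)$ is the pullback of the covering $X_G\to BG$. By Mather's first cube theorem [M], $BX$ is the homotopy pullback of $BG\to Y\leftarrow T$, where $T=BX\cup_\varphi B(X)\times D^2$.

Build $T$ from the vertex of $BX$ by adding, for $n=0,1,\dots$, each cube $(x,x_1,\dots,x_n)$ together with the cell $(x;x_1,\dots,x_n)\times D^2$. The cube is a free face of that cell. Hence $T$ is contractible. ∎

*Proof of Theorem C.* The hypotheses make $Y$ and $BG^\wedge_p$ simply connected. The map $X_G\times S^1\to BG$ factors through $X_G\times B(\mathbb Z/e)$ for some $e$ prime to $p$. The inclusion of $X_G$ in this product is a mod $p$ equivalence. So the composite $X_G\times S^1\to BG^\wedge_p$ factors up to homotopy through the projection to $X_G$.

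Consequently $Y'=BG_p^\wedge\cup(X_G\times D^2)$ retracts onto $BG^\wedge_p$, with homotopy fibre
$$(F\times D^2)/(F\times S^1)=\Sigma^2F_+.$$
The section $BG^\wedge_p\to Y'$ therefore has homotopy fibre $\Omega\Sigma^2F_+$.

The maps $BG\to BG^\wedge_p$ and $Y\to Y'$ are mod $p$ equivalences, and $Y,Y'$ are simply connected. By the comparison theorem, the map of fibres is a mod $p$ equivalence. The formula for $P_X$ is the Bott–Samelson theorem. ∎

## 3. Metabelian groups and carry algebras

Write $\mathbb F=\mathbb F_p$. Let $R$ be a graded-commutative algebra with $R^0=\mathbb F$, $R^1=0$ and augmentation ideal $R_+$. For a graded module $M$ put
$$P^R_M=\sum_{i,j}\dim\mathrm{Tor}^R_i(M,\mathbb F)^j\,t^{j-i},\qquad P(R)=P^R_{\mathbb F}.$$
We use two standard facts.

**(F1)** The Ext algebra of a fibre product $R\times_{\mathbb F}R'$ is the free product of the two Ext algebras. Hence $1-1/P$ is additive on fibre products.

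**(F2)** For a trivial extension $R'=R\ltimes M$ and an $R$-module $L$, there is an isomorphism
$$\mathrm{Tor}^{R'}(L,\mathbb F)\cong\mathrm{Tor}^R(L,\mathbb F)\otimes\mathrm{Tor}^{R'}(R,\mathbb F),$$
natural in $L$. Moreover $P(R')=P(R)/(1-t^{-1}P_M^R)$ [Gu].

To see (F2) in the graded setting, grade the bar construction by the number of factors from $M$. The $n$th piece is a shift of the derived tensor product $L\otimes_RM^{\otimes_Rn}\otimes_R\mathbb F$, and $M\otimes^{\mathbf L}_R\mathbb F$ is a sum of shifts of $\mathbb F$.

We also need an easy case of a formula of Levin and Avramov [LA].

**Lemma 3.1.** *Let $R=R_1\oplus\mathbb Fa\oplus\mathbb Fa'$, where $R_1$ is a subalgebra. Suppose that $s=aa'$ is a nonzero socle element of $R_1$, that $a^2=a'^2=0$, and that $a,a'$ annihilate $(R_1)_+$. Then*
$$1/P(R)=1/P(R/s)+t^{|s|-2}.$$

*Proof.* For the $(a)$-adic filtration, $\mathrm{gr}\,R=(R_1/s)\times_{\mathbb F}\langle1,a,a',aa'\rangle$. By (F1), its Ext algebra is generated by classes coming from the quotients $R_1/s$ and $\langle1,a,a'\rangle$ of $R$. These classes are permanent cycles in the multiplicative spectral sequence converging to $\mathrm{Ext}_R(\mathbb F,\mathbb F)$. So $P(R)=P(\mathrm{gr}\,R)$, and (F1) gives the formula. ∎

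Now fix an odd prime $m$ and a list $c_1,\dots,c_r\in\mathbb F_m^\times$ with $r\ge2$. For $g\in\mathbb F_m$, let $\langle g\rangle\in\{0,\dots,m-1\}^r$ be the vector of residues of the $c_ig$. Call a triple $(g,h,l)$ of nonzero elements *tight* if
$$\langle g\rangle+\langle h\rangle+\langle l\rangle=(m,\dots,m).$$
Call $g\ne0$ *idle* if neither $g$ nor $-g$ lies in a tight triple.

The *carry algebra* $N$ has a basis $[g]$, $g\in\mathbb F_m$, where $[g]$ has degree $2\sum_i\langle g\rangle_i$. Its unit is $[0]$. For $g,h\ne0$, the product $[g][h]$ is $[g+h]$ if $(g,h,-g-h)$ is tight, and zero otherwise.

Choose a prime $p\equiv1\pmod m$ with $p>2mr$. Put
$$\Gamma=\Big\{\gamma\in\mu_m(\mathbb F)^r:\prod\gamma_i^{c_i}=1\Big\},\qquad G=\mathbb F^r\rtimes\Gamma .$$
Every coordinate character is nontrivial on $\Gamma$, so the conjugates of $\Gamma$ generate $G$.

**Proposition 3.2.** *If an idle element exists, then*
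$$\frac{(1+t^{2m-1})^r}{P_G}=(1-t^{2m-2})^r-(1+t^{-1})^r\Big(1-\frac1{P(N)}\Big).$$

*Proof.* **Step 1: a model for the cochains.** Write $\mathbb F[\mathbb Z/p]=\mathbb F[z]/(z^p)$, with $z$ an eigenvector of $\mu_m$. Let $\mathcal E$ be the algebra of $2\times2$ matrices over $\mathbb F[z,y]$. Give $z,y,E_{01},E_{10}$ the degrees $0,2,1,-1$ and the *weights* $-1,p,1,-1$. The differential is the graded commutator with $zE_{01}+yz^{p-1}E_{10}$, and it preserves weights.

Direct calculation shows that $H(\mathcal E)$ is free over $\mathbb F[y]$ on $1$ and $x=E_{01}-yz^{p-2}E_{10}$. The algebra $\mathcal E$ acts on the periodic resolution of $\mathbb F$, with $y$ acting as the periodicity operator. This action is a quasi-isomorphism to the endomorphism algebra of the resolution. It is equivariant for the $\mu_m$-action defined by the weights.

Thus $\mathcal C=(\mathcal E^{\otimes r})^\Gamma$ is a model for $C^*(BG;\mathbb F)$ with weights in $\mathbb Z^r$, and
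$$H(\mathcal C)=\big(\mathbb F[y_1,\dots,y_r]\otimes\Lambda(x_1,\dots,x_r)\big)^\Gamma .$$
The elements $y_i^m$ are central, and they form a regular sequence on both $\mathcal C$ and $H(\mathcal C)$. Put $\mathcal C_j=\mathcal C/(y_1^m,\dots,y_j^m)$ and
$$R=H(\mathcal C_r)=H(\mathcal C)/(y_1^m,\dots,y_r^m).$$

We use strictly unital minimal $A_\infty$-models that preserve weights. Since $H^1(\mathcal C_j)=0$, there is a unique $\mathcal C_j$-module $\mathbb F$ up to quasi-isomorphism. Let $P(\mathcal C_j)$ be the Poincaré series of $\mathbb F\otimes^{\mathbf L}_{\mathcal C_j}\mathbb F$. The Eilenberg–Moore theorem gives $P_G=P(\mathcal C_0)$.

**Step 2: removing the $y_j^m$.** The $\mathcal C_j$-module $\mathbb F\otimes^{\mathbf L}_{\mathcal C_{j-1}}\mathcal C_j$ has cohomology $\mathbb F\oplus\mathbb F\eta$. Here $\eta$ has degree $2m-1$ and weight $mp$ on the $j$th axis.

All weights in $H(\mathcal C_j)$ are nonnegative. The only nonconstant monomial with weight on the $j$th axis is $\xi_j=y_j^{m-1}x_j$, and its weight $(m-1)p+1$ does not divide $mp$. So no $A_\infty$-operation connects $1$ and $\eta$, and the module splits. Hence
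$$P(\mathcal C_{j-1})=(1+t^{2m-1})P(\mathcal C_j).$$

**Step 3: $\mathcal C_r$ is formal.** Consider a nonzero $n$-ary operation on monomials of $R_+$. Its output has degree at least $n+2$, so $n<2mr<p$. The total exponent of each $x_i$ in the inputs is therefore less than $p$. The weight then determines the total exponents of both $x_i$ and $y_i$. So the degree of the output is the sum of the degrees of the inputs, which forces $n=2$. We conclude that
$$P_G=(1+t^{2m-1})^rP(R).$$

**Step 4: the ring $R$.** Put $\theta_i=x_i/y_i$, of degree $-1$, and $s=\xi_1\cdots\xi_r$. Listing the invariant monomials gives
$$R=\Lambda(\xi_1,\dots,\xi_r)\oplus\bigoplus_{g\ne0}y^{\langle g\rangle}\Lambda(\theta_1,\dots,\theta_r).$$
The $\xi_i$ annihilate the summands with $g\neq0$. The summands for $g$ and $-g$ pair perfectly into $\mathbb Fs$. If $g+h\ne0$ and a carry occurs in coordinate $i$, then $\langle g\rangle_i+\langle h\rangle_i\ge m+1$. In that case the product of the two summands is divisible by $y_i^m$ and vanishes. Therefore
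$$R/s=(\Lambda(\xi)/s)\times_{\mathbb F}\big(\mathbb F\oplus N_+\otimes\Lambda(\theta)\big).$$

Adjoining one $\theta_i$ replaces an algebra $A$ by $A\ltimes A_+\theta_i$. Since $P^A_{A_+}=t(P(A)-1)$, fact (F2) shows that this multiplies $1-1/P$ by $1+t^{-1}$.

Next, $\Lambda(\xi)/s=\Lambda'\ltimes(\Lambda'/s')\xi_r$, where $\Lambda'=\Lambda(\xi_1,\dots,\xi_{r-1})$ has top class $s'$. We have $P^{\Lambda'}_{\Lambda'/s'}=1+t^{|s'|-1}P(\Lambda')$. So (F2) gives
$$1/P(\Lambda(\xi)/s)=(1-t^{2m-2})^r-t^{|s|-2}.$$

Finally, take an idle $g$ and apply Lemma 3.1 with $a=y^{\langle g\rangle}$ and $a'=y^{\langle-g\rangle}\theta_1\cdots\theta_r$. Together with (F1), this gives the formula. ∎

## 4. Prescribing the tight triples

Let $\tilde L$ be a lattice generated by a finite set $\mathcal V$. Let $\deg:\tilde L\to\mathbb Z$ be a homomorphism equal to $1$ on $\mathcal V$, and let $\mathbf 1\in\tilde L$ have degree $3$. Call $(a,b,c)\in\mathcal V^3$ *basic* if $a+b+c=\mathbf 1$. Put $L=\tilde L/\mathbb Z\mathbf 1$.

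**Lemma 4.1.** *Suppose that every element of $\mathcal V$ lies in a basic triple, that basic triples have distinct entries, and that $\mathrm{conv}(\mathcal V)\cap\tilde L=\mathcal V$. Then there are a prime $m>2|\mathcal V|+1$, a list $c_1,\dots,c_r\in\mathbb F_m^\times$ with $r\geq 2$, and a homomorphism $\pi:L\to\mathbb F_m$ such that:*

1. *the elements $\pm\pi(v)$, for $v\in\mathcal V$, are distinct and nonzero;*
2. *the tight triples are exactly the images of the basic triples;*
3. *every $[\pi(v)]$ has degree $\delta=2mr/3$.*

These conditions can be checked in finite time, so the data can be found by search.

*Proof.* If $\mathbf 1/3$ belonged to $\tilde L$, it would lie in $\mathcal V$ and give a basic triple with equal entries. So $\mathbf 1$ is primitive and $L$ is a lattice. Put
$$\Omega=\{\chi\in\mathrm{Hom}(\tilde L,\mathbb R):\chi(\mathbf 1)=1,\ \chi>0\text{ on }\mathcal V\},\qquad\chi_0=\tfrac13\deg\in\Omega .$$
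Elements of $\Omega$ take values in $(0,1)$ on $\mathcal V$. Thus $\Omega$ embeds as an open subset of the torus $\mathbb T=\mathrm{Hom}(L,\mathbb R/\mathbb Z)$, and it misses $0$.

For each prime $m$ choose $\pi_m:L\to\mathbb F_m$ so that every nonzero element of $L$ has nonzero image for all large $m$. For instance, send the $j$th basis vector to $\lfloor\log m\rfloor^j$. By Weyl's criterion, the points $c\pi_m/m$, for $c\in\mathbb F_m$, equidistribute in $\mathbb T$.

Take as the list all $c$ with $c\pi_m/m\in\Omega$. For large $m$, property 1 holds and basic triples map to tight triples. Also $\chi_0$ lies in the interior of the convex hull of these rational points of $\Omega$. By repeating entries we can make their average equal to $\chi_0$. This gives property 3 without changing which triples are tight.

Suppose that for infinitely many $m$ there is a tight triple $(g_m,h_m,l_m)$ that is not the image of a basic triple. Extend $\pi_m$ to $L\oplus\mathbb Z^2$ by sending the new generators to $g_m$ and $h_m$. Pass to a subsequence along which each element is either eventually in the kernel or eventually outside it. The elements of the first kind form a saturated subgroup.

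The quotient by this subgroup is a lattice $L'\supseteq L$. It contains nonzero elements $g,h,l$, with sum zero, that map to $g_m,h_m,l_m$. The points $c\pi_m/m$ now equidistribute in $\mathbb T'=\mathrm{Hom}(L',\mathbb R/\mathbb Z)$. Let $\Omega'\subset\mathbb T'$ be the preimage of $\Omega$. With braces denoting fractional parts, tightness and equidistribution give
$$\{\chi g\}+\{\chi h\}+\{\chi l\}=1\tag{2}$$
at every $\chi\in\Omega'$ where none of the three terms vanishes.

*No term vanishes on $\Omega'$.* Otherwise exactly one term, or all three, would vanish at some $\chi\in\Omega'$. Evaluate the left side of (2) at $\chi+\psi$ and at $\chi-\psi$, for a small generic $\psi$. In both cases the two values add up to $3$, contradicting (2).

*The elements $g,h,l$ lie in $L$.* Let $\Theta=\ker(\mathbb T'\to\mathbb T)$, and consider the coset of $\Theta$ over $\chi_0$. Since $\chi g$ never vanishes on this coset, evaluation at $g$ maps $\Theta$ onto a finite group, say of order $n$. Then $ng\in L$, and $\{\chi_0(ng)\}$ is $\frac13$ or $\frac23$. The mean of $\{\chi g\}$ over the coset is
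$$\frac1n\Big(\{\chi_0(ng)\}+\frac{n-1}2\Big)\ \ge\ \frac12-\frac1{6n}\ \ge\ \frac13 .$$
The same holds for $h$ and $l$. By (2), equality holds in all three cases. So $g,h,l$ lie in $L$ and lift to elements of $\tilde L$ of degree $1$ with sum $\mathbf 1$.

*These lifts lie in $\mathcal V$.* As functions on the convex set $\Omega$ they never vanish, and they equal $\frac13$ at $\chi_0$. So they are positive on $\Omega$. By the separation theorem they lie in the cone spanned by $\mathcal V$, hence in $\mathrm{conv}(\mathcal V)\cap\tilde L=\mathcal V$.

Thus $(g,h,l)$ is basic, which is a contradiction. ∎

## 5. Simulating rewriting systems

A *system* consists of a finite alphabet, a set of *rules* $\rho=\{ab,cd\}$, and a set of *forbidden* two-letter words. The words $ab$ and $cd$ are the *sides* of $\rho$. Forbidden words may involve the end markers $\vdash$ and $\dashv$.

Two words are equivalent if they are connected by replacing sides of rules by their partners. A class of nonempty words is *good* if, for every word $w$ in the class, ${\vdash}w{\dashv}$ has no forbidden subword. Let $\Phi(z)$ be the generating function of the good classes by length.

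**Theorem 5.1.** *From any system one can compute a prime $p\equiv1\pmod 6$, a group $G$ as in Section 3, an integer $d\ge1$, and nonzero $f_1,f_2\in\mathbb Q(t)$ such that*
$$1/P_G=f_1(t)+f_2(t)\,\Phi(t^d).$$

*Proof.* We may assume that for every letter $x$ there is a letter $x'$ such that $x'x$ is not forbidden. To arrange this, add a letter $*$ and forbid $x*$ for all $x\ne *$, including $x={\vdash}$. This does not change $\Phi$.

**Step 1: a module.** Define two directed graphs.

- The *left graph* has as vertices $\vdash$ and the pairs $x'x$, where $x$ is a letter and $x'$ is a letter or $\vdash$. Its edges are ${\vdash}\to{\vdash}x$ and $x''x'\to x'x$.
- The *right graph* has as vertices the letters, $\dashv$, and two symbols $\rho_1,\rho_2$ for each rule $\rho$. It has the edges $\rho_1\to\rho_2$. It also has an edge from every letter and every $\rho_2$ to every letter, every $\sigma_1$, and $\dashv$.

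Replace each graph by three layers indexed by $\mathbb Z/3$, with every edge running from one layer to the next. Let $U$ and $V$ be the left and right edge sets. Below, $f$ denotes a left vertex and $e$ a right vertex.

Let $M_1$ consist of the pairs $(f,e)$ in the same layer that have one of these forms:

- $(x'x,\ x)$;
- $(x'x,\ \rho_1)$, where $x$ begins a side of $\rho$;
- $(x'x,\ \rho_2)$, where $x'x$ is a side of $\rho$.

Let $M_2$ consist of all pairs $(f,e)$ with $e$ one layer after $f$, with two kinds of exception:

- (i) $(\vdash,\dashv)$, and $(f,\rho_2)$ when the last symbol of $f$ does not begin a side of $\rho$;
- (ii) $(f,e)$ with $f$ forbidden, and $(x'x,\dashv)$ with $x{\dashv}$ forbidden.

Let $\delta$ be an even integer, to be fixed in Step 3. Put $S=(\mathbb F\ltimes\mathbb FU)\otimes(\mathbb F\ltimes\mathbb FV)$, with $U$ and $V$ in degree $\delta$. Define an $S$-module $M=\mathbb FM_1\oplus\mathbb FM_2$, with $M_i$ in degree $i\delta$, as follows. The left edge $f_0\to f$ sends $(f,e)\in M_1$ to $(f_0,e)$. The right edge $e\to e'$ sends it to $(f,e')$. Results outside $M_2$, and all other products, are zero.

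Write $M^\vee$ for the dual module, graded so that degree $j$ is dual to degree $3\delta-j$. We grade all duals in this way.

**Step 2: its Tor groups.** Put $z=t^{\delta-1}$ and $H=P(S)=(1-|U|z)^{-1}(1-|V|z)^{-1}$. We claim that
$$\frac{P^S_M}{tH}=|M_1|z-|M_2|z^2+3(1+t)z^2\Phi(z),\qquad\frac{P^S_{M^\vee}}{tH}=|M_2|z-|M_1|z^2.\tag{3}$$

The minimal resolution of $\mathbb F$ over $S$ identifies $\mathrm{Tor}^S(M,\mathbb F)$ with the kernel plus the cokernel of a map
$$\partial:\mathbb F[M_1\times U^*\times V^*]\to\mathbb F[M_2\times U^*\times V^*].$$
Here $U^*$ and $V^*$ are sets of words. After changing the signs of basis vectors,
$$\partial(w,u\alpha,v\beta)=(uw,\alpha,v\beta)-(vw,u\alpha,\beta),$$
and a term is absent if the word it would shorten is empty. By rank–nullity, it suffices to compute the cokernel.

Call the basis vectors $((f,e),\alpha,\beta)$ of the target *configurations*. The relations in the cokernel are the following moves.

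- A *right move* chooses an edge $f\to f'$ with $(f',e)\in M_1$ and prefixes it to $\alpha$. It then removes an initial edge $e\to e'$ from $\beta$, arriving at $(f',e')$.
- A *left move* chooses an edge $e_0\to e$ with $(f,e_0)\in M_1$ and prefixes it to $\beta$. It then removes an initial edge $f_0\to f$ from $\alpha$, arriving at $(f_0,e_0)$.

A completed move identifies two configurations. A move that can be started but not completed makes the configuration zero.

First ignore the exceptions (ii). A right move can be started unless $e={\dashv}$, and a left move can be started unless $f={\vdash}$. So a configuration is zero unless $\beta$ begins with a path from $e$ to $\dashv$ and $\alpha$ begins with a reversed path from $\vdash$ to $f$. If both paths are present, every move can be completed. Moves do not change the tails of $\alpha$ and $\beta$ beyond these paths, or the layer of $\vdash$.

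Fix the tails and that layer. A configuration then reads
$$x_1\cdots x_i\mid e_{i+1}\cdots e_n\dashv,$$
where $n$ is the total length of the two paths. *Resolve* it into a word by replacing each $\rho_1\rho_2$ by a side of $\rho$, and an initial $\rho_2$ by a letter completing $x_i$ to a side of $\rho$.

All resolutions of a configuration are equivalent, and a right move can only shrink the set of resolutions. For each resolution $x_1\cdots x_n$, right moves lead to $x_1\cdots x_n\mid{\dashv}$. Two words that differ by a rule are resolutions of a common configuration. So the classes of configurations correspond exactly to the classes of words.

Imposing (ii) kills precisely the classes that are not good. There are three choices of layer, and the tails are arbitrary. Hence the cokernel has series $3t^{2\delta}H\Phi(z)$, which gives the first formula in (3).

For $M^\vee$, our initial assumption gives, for each $w\in M_1$, some $u\in U$ with $uw\ne0$. The relation coming from $((uw)^\vee,u\alpha,\beta)$ either kills $(w^\vee,\alpha,\beta)$ or identifies it with a vector having shorter $\beta$. So the cokernel is zero, which gives the second formula.

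**Step 3: a lattice realisation.** Let $L_0$ be the free abelian group on the vertices of both layered graphs. Identify a left edge $f\to f'$ with $f-f'$, a right edge $e\to e'$ with $e'-e$, and a pair $(f,e)$ with $f+e$.

In $\mathbb Z^3\oplus L_0$, put $\mathbf 1=(1,1,1;0)$. Let $\mathcal V$ consist of the vectors
$$(1,0,0;\ell),\qquad(0,1,0;w),\qquad(0,0,1;-q),\qquad(-1,1,1;-u-v),$$
where $\ell\in U\cup V$, $w\in M_1$, $q\in M_2$ and $(u,v)\in U\times V$. Let $\tilde L$ be the lattice they generate, and let $\deg$ be the sum of the first three coordinates.

The basic triples are $\{\ell,w,q\}$ with $\ell w=q$, and $\{u,v,(u,v)\}$. Every element of $\mathcal V$ lies in one of them.

We check that $\mathrm{conv}(\mathcal V)\cap\tilde L=\mathcal V$. The projection of $\mathrm{conv}(\mathcal V)$ to $\mathbb R^3$ is a parallelogram whose only integer points are its vertices. So we can treat the four families separately.

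The second and third families consist, up to sign, of $0/1$ vectors, and their convex hulls have no other integer points. An integer point of $\mathrm{conv}(U\cup V)$ has coordinate sum $0$ and Euclidean norm at most $\sqrt2$. By strict convexity it lies in $U\cup V\cup\{0\}$. Likewise, the integer points of $\mathrm{conv}\,U\times\mathrm{conv}\,V$ lie in $(U\cup\{0\})\times(V\cup\{0\})$.

To exclude the zeros, define $\lambda:L_0\to\mathbb Z/3$ by $\lambda(e)=\mathrm{layer}(e)$ and $\lambda(f)=-\mathrm{layer}(f)$. Every $(n_1,n_2,n_3;x)\in\tilde L$ satisfies $\lambda(x)\equiv n_1-n_3$, since the generators do. As $\lambda=1$ on $U\cup V$, the extra points do not lie in $\tilde L$.

Lemma 4.1 now supplies $m$, the $c_i$ and $\delta$. Choose a prime $p\equiv1\pmod{6m}$ with $p>2mr$.

**Step 4: the carry algebra.** Idle elements exist because $m>2|\mathcal V|+1$. The algebra $N$ is the fibre product of a square-zero algebra on the idle elements with the algebra $N_0$ spanned by $1$ and the $[\pm\pi(v)]$. The list of basic triples shows that
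$$N_0=S'\ltimes(S'^\vee/\mathrm{socle}),\qquad S'=S\ltimes M.$$
Here $U\cup V\cup M_1$ spans the degree $\delta$ part of $S'$, and $M_2\cup(U\times V)$ spans that of $S'^\vee$.

Put $\omega=S^\vee$. It is the tensor product of the duals of two square-zero algebras, so it has a linear resolution over $S$, with
$$P^S_\omega=t^\delta(|U|-z)(|V|-z)H.$$
Hence the inclusion $S_+\omega\subset\omega$ induces zero on $\mathrm{Tor}^S(-,\mathbb F)$ for degree reasons. By (F2), it also induces zero on $\mathrm{Tor}^{S'}(-,\mathbb F)$.

Consider the exact sequence $0\to\omega\to S'^\vee\to M^\vee\to0$. Since $S_+^2M=0$, the subspace $S_+\omega\oplus M^\vee$ is an $S'$-submodule of $S'^\vee$. So the connecting maps in Tor factor through the Tor of $S_+\omega$, and they vanish. The inclusion of the socle in $S'^\vee$ also factors through $S_+\omega\subset\omega$, so it induces zero on Tor. Therefore
$$P^{S'}_{S'^\vee/\mathrm{socle}}=\Big(\frac{P^S_\omega+P^S_{M^\vee}}H+t^{3\delta-1}\Big)P(S').$$
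Applying (F2) to $N_0$ and to $S'$ gives
$$\frac1{P(N_0)}=\frac1H-\frac{P^S_M+P^S_{M^\vee}+P^S_\omega}{tH}-t^{3\delta-2}.$$
By (3) and (F1),
$$1/P(N)=f_0(t)-3(1+t)z^2\Phi(z)$$
for a computable polynomial $f_0$. Proposition 3.2 now gives the theorem, with $d=\delta-1$ and $f_1(0)=1$. ∎

## 6. Proof of Theorem A

**Lemma 6.1.** *Let $\mathcal L$ be a regular language over an alphabet $\Sigma$, and let $\mathcal K\subseteq\Sigma^2$. One can construct a system whose good classes of length $n$ correspond bijectively to the pairs $(s_1\cdots s_n,\,j)$ such that*
$$s_1\cdots s_n\in\mathcal L,\qquad2\le j<n,\qquad(s_i,s_{i+j})\in\mathcal K\ \text{ for }1\le i\le n-j.$$

*Proof.* After decorating letters with the states of a deterministic automaton, we may assume that $\mathcal L$ is defined by forbidden pairs.

Use letters with two tracks. The first track holds a word of $\mathcal L$ and is never changed. The second track must have one of the forms
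$$0^*\,\mathsf S\,\bar1^+\mathsf Q\,2^*,\qquad0^*\,\mathsf P\,1^*\mathsf R_a\bar1^*\mathsf Q\,2^*,\qquad0^*\,\mathsf P\,1^*\mathsf L_a\bar1^*\mathsf Q\,2^*,\qquad0^*\,\mathsf P\,1^+\mathsf T_a\,2^*,$$
with $a\in\Sigma$. This condition can also be imposed by forbidden pairs. The rules are
$$\mathsf S\bar1\leftrightarrow\mathsf{PR}_a,\quad\mathsf R_a\bar1\leftrightarrow1\mathsf R_a,\quad\mathsf R_a\mathsf Q\leftrightarrow1\mathsf T_a,\quad\mathsf T_a2\leftrightarrow\mathsf L_a\mathsf Q,\quad1\mathsf L_a\leftrightarrow\mathsf L_a\bar1,\quad\mathsf{PL}_a\leftrightarrow0\mathsf S .$$
In the first and last rules, $a$ must be the first-track letter at $\mathsf P$. Forbid $\mathsf{PR}_a$ when the letter at $\mathsf P$ is not $a$. Forbid $\mathsf R_a\mathsf Q$ when the letter $b$ at $\mathsf Q$ has $(a,b)\notin\mathcal K$.

In an allowed word, at most one rule applies forwards and at most one applies backwards. Running backwards, we reach either a forbidden pair or a word with second track $\mathsf S\bar1^{j-1}\mathsf Q2^{n-j-1}$, where $2\le j<n$.

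From such a word, the forward run carries $s_i$ to position $i+j$ and tests $(s_i,s_{i+j})$, for $i=1,\dots,n-j$ in turn. Then it stops. So its class is good exactly when all the tests succeed. ∎

Take a finite set of Wang tiles that contains the all-white tile, and mark some of the tiles. Let $n_{w,h}$ count the tilings of a $w\times h$ rectangle that have white boundary and use a marked tile.

Let $\mathcal L$ consist of the words
$$\#_0\ \circ^+\ \#_1\ \mathrm{row}_1\ \#\ \cdots\ \mathrm{row}_h\ \#\ \bullet^+\ \#\qquad(h\ge1)$$
that contain a marked tile. Here each row is a nonempty, horizontally matching sequence of tiles with white ends. Let $\mathcal K$ consist of the following pairs:

- $(\#_0,\#_1)$, $(\#_1,\#)$ and $(\#,\#)$;
- vertically matching pairs of tiles;
- $(\circ,\tau)$ for tiles $\tau$ with white top, and $(\tau,\bullet)$ for tiles with white bottom.

The tests force $j=w+1$, where $w$ is the number of symbols $\circ$. They then force all rows to have length $w$ and to match vertically. So Lemma 6.1 gives a system with
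$$\Phi(z)=\sum_{w,h\ge1}n_{w,h}\,z^{(w+1)(h+2)+1}.$$

*If $\Phi\ne0$, then $\Phi$ is irrational.* The coefficient of $z^{n+1}$ vanishes when $n$ is prime. Padding with white tiles shows that it is positive when $n$ is a large square. If $\Phi$ were rational, the Skolem–Mahler–Lech theorem would make the set of $n$ with vanishing coefficient eventually periodic, say with period $q$. But the class $1\bmod q$ contains infinitely many primes and infinitely many squares.

Apply Theorem 5.1 to this system. Put
$$X=(\Gamma\backslash G)\times\Gamma,\qquad\varepsilon(\Gamma g,\gamma)=g^{-1}\gamma g .$$
This is a quandle with $|\Gamma|$ orbits, each with stabiliser $\Gamma$. Since $|\Gamma|$ is prime to $p$, Theorem C gives
$$P_X=\frac1{1-|\Gamma|\,t\,P_G}.$$
So $P_G$ and $P_X$ are obtained from $\Phi(t^d)$ by computable Möbius transformations over $\mathbb Q(t)$.

**Part 1.** Take only the white tile, and mark it. Then every $n_{w,h}$ equals $1$. So $\Phi$ is irrational, has integer coefficients, and has radius of convergence $1$. By the Pólya–Carlson theorem, the unit circle is its natural boundary. The same therefore holds for $P_G$ and $P_X$. Algebraic series, and series whose coefficients satisfy a linear recurrence with polynomial coefficients, have only finitely many singularities.

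**Parts 2(a) and 2(b).** Mark every tile except the white one. Then $\Phi\ne0$ exactly when the plane has a tiling in which the non-white tiles form a finite nonempty set. This *finite tiling problem* is undecidable [K].

If $\Phi\ne0$, then $P_G$ and $P_X$ are irrational. If $\Phi=0$, they equal rational functions that can be computed in advance.

**Part 2(c).** For $e=2,3$ let $G_e=\mathbb F_p\rtimes\mu_e$. It is classical (see [Be]) that
$$\psi_e:=P_{G_e}=\frac{1+t^{2e-1}}{1-t^{2e-2}}.$$
The function $\psi_2$ has degree $2$ and is invariant under $t\mapsto t/(t-1)$. The function $\psi_3$ is not invariant, since it has a pole at $i$ but none at $i/(i-1)$. Hence $\mathbb Q(\psi_2,\psi_3)=\mathbb Q(t)$.

Express $f_1$ in terms of $\psi_2$ and $\psi_3$. Clear denominators in the equation $f_1P_G=1$, and move negative terms to the other side. The condition $\Phi=0$ becomes an equality of two finite sums of monomials $P_G^a\psi_2^b\psi_3^c$, with $a\le1$ and $b,c\le n$ for some $n$.

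Put $\tilde G=G\times G_2^n\times G_3^n$. Each monomial is the series $P_F$ of a transitive $\tilde G$-set, namely the quotient group $G^a\times G_2^b\times G_3^c$. So the two sums correspond to finite $\tilde G$-sets $Z$ and $Z'$.

Let $X_0$ be the conjugation quandle of all elements of $\tilde G$ of order prime to $p$. These elements generate $\tilde G$. Setting $\varepsilon=1$ on $Z$ and $Z'$ makes $X_0\sqcup Z$ and $X_0\sqcup Z'$ into quandles. By Theorem C, they have the same mod $p$ homology exactly when $\Phi=0$.

The statements for quandle homology follow from (1). ∎

## 7. Proof of Theorem B

The notation in this section is independent of Sections 3–6.

### 7.1 Reduction to a finite complex

Realise $X=R_{2k}$ as $2k$ equally spaced points on the equator of $S^2$. Let $\varepsilon(x)$ be the half-turn about $x$. These half-turns generate a dihedral group $G\subset SO(3)$ of order $2k$.

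Two adjacent points $o_1,o_2$ represent the two orbits. Their stabilisers $H_i$ have order $2$. Let $K_i\supset H_i$ be the circle of rotations about $o_i$, and form the amalgam
$$E=K_1*_{H_1}G*_{H_2}K_2 .$$
For $x=o_ig$, let $x[s]\in E$ be the conjugate by $g$ of the rotation through $\pi s$ in $K_i$. By the normal form theorem for amalgams, every element of $E$ is uniquely of the form
$$g\,x_1[s_1]\cdots x_n[s_n],\qquad0<s_j<1,\quad x_j\ne x_{j+1}.$$
With the quotient topology from the closed cubes, $E$ is a topological group and these open cubes are the cells of a CW structure. The attaching maps come from the identities
$$x[0]=1,\quad x[1]=\varepsilon(x),\quad x[s]x[s']=x[s+s'],\quad x[s]\,g=g\,(xg)[s].$$

The space $K_1\backslash E\sqcup K_2\backslash E$ has cells $(x_0;x_1,\dots,x_n)$ with adjacent entries distinct. Their faces are as in Section 2, except that a face with two equal adjacent entries falls into a lower skeleton. Its cellular complex is therefore the shifted quandle complex:
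$$H^Q_{n+1}(X)=H_n(K_1\backslash E)\oplus H_n(K_2\backslash E).\tag{4}$$

The homotopy colimit of
$$K_1\backslash E\leftarrow H_1\backslash E\to G\backslash E\leftarrow H_2\backslash E\to K_2\backslash E$$
is the topologised Bass–Serre tree, and it is contractible. Indeed, the cylinder on a cell $(x_0;x_1,\dots,x_n)$ of $H_i\backslash E$ has a free face in $G\backslash E$ if $x_0=x_1$, and in $K_i\backslash E$ otherwise. Add these pairs of cells in order of $n$, taking those with $x_0=x_1$ first.

As in Proposition 2.1, the cube theorem now gives $K_i\backslash E\simeq\mathrm{hofib}(BK_i\to Y^Q)$, where
$$Y^Q=\mathrm{hocolim}(BK_1\leftarrow BH_1\to BG\leftarrow BH_2\to BK_2).$$
This simply connected space is the Borel construction for the action of $SO(3)$ on
$$Z=\mathrm{hocolim}\big(S_1^2\leftarrow SO(3)/H_1\to M\leftarrow SO(3)/H_2\to S^2_2\big),\qquad M=SO(3)/G .$$
Consequently
$$K_i\backslash E\simeq\mathrm{hofib}(S_i^2\to Z).\tag{5}$$

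The space $Z$ is obtained from the $3$-manifold $M$ by attaching two disc bundles over $S^2$ along $k$-fold coverings. A half-turn exchanging $o_1$ and $o_2$ induces a symmetry of $Z$ that exchanges the bundles and preserves the orientation of $M$. Choose that orientation so that both bundles have Euler number $4$.

Each bundle contributes a $2$-cell $f_i$, namely a fibre, and a $4$-cell with boundary $k[M]$. The loops $\partial f_i$ generate the binary dihedral group $\pi_1M$. Thus
$$Z\simeq(S^2\vee S^2\vee S^3)\cup e^4\cup e^4 .$$

### 7.2 Cup products

Fix $p$. We use coefficients in $O=\mathbb Z_{(p)}$, and we let $\kappa$ be the $p$-part of $k$.

If $p=2$, dividing $G$ by its largest normal subgroup of odd order does not change the $O$-homology of $Y^Q$. It therefore does not change that of the fibres of $BK_i\to Y^Q$. So for $p=2$ we may assume $k=\kappa$. The quandle $R_2$ is trivial and has homology $O^2$ in each positive degree, so for $p=2$ we may also assume $\kappa\ge2$.

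Now $H_1(M)$ is zero for odd $p$. For $p=2$ it is $(\mathbb Z/2)^2$, with basis $\partial f_1,\partial f_2$. Hence $H_2(Z)\subset H_2(Z,M)$ has basis $u=2f_1$, $v=2f_2$, and
$$[S_1^2]=2u,\qquad[S^2_2]=2v.$$
Let $\alpha,\beta\in H^2(Z)$ be the dual basis. The Thom classes of the two bundles are $2\alpha$ and $2\beta$. The group $H^4(Z)$ is generated by classes $\mu_1,\mu_2$ dual to the $4$-cells, with the single relation $\kappa(\mu_1+\mu_2)=0$.

The Thom isomorphism gives $2\alpha^2=2\mu_1$, $2\beta^2=2\mu_2$ and $2\alpha\beta=0$. For odd $p$ this determines the products. For $p=2$, put $\nu=\frac\kappa2(\mu_1+\mu_2)$. Using the symmetry of $Z$, we get
$$\alpha^2=\mu_1+\epsilon\nu,\qquad\beta^2=\mu_2+\epsilon\nu,\qquad\alpha\beta=\epsilon'\nu,\qquad\epsilon,\epsilon'\in\{0,1\}.$$

To find $\epsilon'$, note that $\alpha$ extends to $Y^Q$. The extension is given by a generating character of $K_1$, the trivial character of $K_2$, and the compatible sign character $a$ of $G$. Likewise $\beta$ extends, with sign character $b$. Since $H^3(BH_i)=0$, classes in $H^4(Y^Q)$ are detected on $BG$, $BK_1$ and $BK_2$.

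- Suppose $4\mid k$. Then $G$ maps onto the dihedral group of order $8$, whose extension class over $(\mathbb Z/2)^2$ is $ab$. So $ab=0$ in $H^2(G;\mathbb F_2)$. The restriction of $\alpha\beta$ to $BG$ is the integral Bockstein of $ab^2$, which is zero. Its restrictions to the $BK_i$ are also zero. Hence $\epsilon'=0$.
- Suppose $k=2$. The Pontryagin class pulled back from $BSO(3)$ equals $\alpha^2+\alpha\beta+\beta^2$, as one checks on the three pieces. It vanishes on $Z$. Hence $\epsilon'=1$.

### 7.3 The loop algebra

The Adams–Hilton model [AH] of $C_*(\Omega Z)$ is the free algebra $O\langle u,v,w,y_1,y_2\rangle$, with generators in degrees $1,1,2,3,3$. Its differential is $dy_i=\kappa w+q_i(u,v)$, where the quadratic terms $q_i$ are dual to the cup product.

The cup product determines $(q_1,q_2)$ up to a pair $(\kappa q,\kappa q)$, which can be absorbed into $w$. In particular $d(y_1-y_2)=u^2-v^2$.

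The subalgebra $O\langle u,v,y_1-y_2\rangle$ is the cobar construction of the Koszul complete intersection $O[\alpha,\beta]/(\alpha\beta,\alpha^2+\beta^2)$. So it is quasi-isomorphic to
$$B=O\langle u,v\rangle/(u^2-v^2).$$
This is a Clifford algebra. It is free on $1,u,v,uv$ over the central polynomial ring on $z=u^2$ and $h=uv+vu$.

After absorbing $\epsilon z$ into $w$, we obtain the model
$$A=B\langle w,y\rangle,\qquad dy=\kappa w+c,\qquad c=\begin{cases}z+h&\text{if }\kappa=2,\\ z&\text{otherwise,}\end{cases}$$
in which $w$ and $y$ are adjoined freely. Since $C_*(\Omega S^2)$ is modelled by the free algebra on one generator, (5) shows that $C_*(K_1\backslash E)$ is the mapping cone of left multiplication by $2u$ on $A$.

Put $\bar A=B[w]/(\kappa w+c)$, with $w$ central. Let $\bar B$ be a graded complement to $cB$ in $B$. It is free over $O$, with Hilbert series $(1+t)/(1-t)$. Let $\Pi$ be the complex $Oy\xrightarrow{\kappa}Ow$, and put
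$$W=\Pi\otimes\bar B_+\otimes O[w].$$

**Lemma 7.1.** *As left differential graded $B$-modules, $A\simeq\bar A\otimes T(W)$, where $T(W)$ is the tensor algebra.*

*Proof.* Let $A'=B[w]\otimes\Lambda(y)$, with $dy=\kappa w+c$. Then $A'\simeq\bar A$. Let $J$ be the kernel of the surjection $A\to A'$. This surjection has a $B$-linear chain section, given by $w^j\mapsto w^j$ and $yw^j\mapsto yw^j$. So $A\cong A'\oplus J$.

Because $c$ is central in $B$, the formula $x\otimes b\otimes w^j\mapsto[x,b]\,w^j$ defines a chain map $W\to J$. We claim that the induced map $A\otimes W\to J$ is a quasi-isomorphism. Since $A$ is connected, it suffices to check this after applying $O\otimes_A^{\mathbf L}-$.

There is an exact sequence of right $A$-modules
$$0\to\Pi\otimes A\to O\otimes_BA\to O\to0.$$
Since $J$ is a summand of the semifree $B$-module $A$, it follows that $O\otimes_A^{\mathbf L}J$ is the cokernel of the injection $\Pi\otimes J\to O\otimes_BJ$. By the snake lemma, this cokernel is
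$$Q=\ker(\Pi\otimes A'\to O\otimes_BA').$$
The resulting map $W\to Q$ sends $x\otimes b\otimes w^j$ to $x\otimes bw^j$.

Add the summand $\Pi\otimes O[w]$ to both sides of this map. It becomes the inclusion $\Pi\otimes\bar B[w]\to\Pi\otimes A'$. That inclusion is a quasi-isomorphism, because $\Pi$ is equivalent to a shift of $O/\kappa$ and $c$ is a non-zero-divisor modulo $\kappa$. This proves the claim.

Thus $A\simeq A'\oplus(A\otimes W)$. Since $W$ lies in positive degrees, iterating gives the lemma. ∎

### 7.4 Counting summands

The algebra $\bar A$ is free on $1,u,v,uv$ over a polynomial ring. That ring is $O[w,z]$ if $\kappa=2$. Otherwise it is $O[w,h]$, with $z=-\kappa w$. Left multiplication by $2u$ sends
$$1\mapsto2u,\qquad v\mapsto2uv,\qquad u\mapsto2z,\qquad uv\mapsto2zv .$$
So it is injective. Let $\kappa'$ be the $p$-part of $k'$. The cokernel is a sum of copies of $O$, $O/2$ and $O/\kappa'$, with respective generating series
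$$\frac1{1-t},\qquad\frac t{(1-t)(1-t^2)},\qquad\frac{t^2}{(1-t)(1-t^2)}.$$

The complex $W$ has rank series $2t^3/(1-t)^2$, and $(1-t)^2-2t^3=D$. Hence $T(W)$ is the sum of $O$ and shifted complexes $O\xrightarrow{\kappa}O$. The homology of the latter has generating series
$$\tau=\frac{2t^3}{(1+t)D}.$$

Apply the Künneth theorem, and multiply by $2t$ in accordance with (4). The positive-degree quandle homology has the following summands.

| Summand | Generating series |
|---|---|
| $O$ | $\dfrac{2t}{1-t}$ |
| $O/\kappa'$ | $\dfrac{2t^3}{(1-t)(1-t^2)}=\sum a_nt^n$ |
| $O/\kappa$ | $\tau\Big(\dfrac{2t}{1-t}+(1+t)\sum a_nt^n\Big)=\sum b_nt^n$ |
| $O/2$ | $\big(1+(1+t)\tau\big)\dfrac{2t^2}{(1-t)(1-t^2)}=\sum c_nt^n$ |

Combining all primes gives the formula in Theorem B. Since $a_3=2$, the torsion has exponent exactly $k'$. By (1), the same holds for rack homology. ∎
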